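# A short proof of shape turnpike for linear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lance, Trélat and Zuazua studied a parabolic equation whose source term is a moving shape. For a terminal quadratic cost, they state that the optimal shape is exponentially close to a fixed set in Hausdorff distance. We give a short proof by comparison with the infinite-horizon problem. The statement as printed is false, as a one-dimensional example shows, so we prove it under a nondegeneracy condition of the kind that the original argument uses implicitly. This condition holds for an open dense set of targets and every initial state. For the integral cost, one differential inequality gives their integral and measure-turnpike estimates with no added hypothesis, and also an exponential estimate for the state and the adjoint.

## 1. Introduction

Consider a diffusion driven by a source that occupies a moving region $\omega(t)$ of limited volume. The region is chosen to bring the state near a target, either on average over $[0,T]$ (Lagrange cost) or at time $T$ (Mayer cost). A *turnpike property* says that, for large $T$, the optimal solution is almost stationary most of the time.

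For unconstrained controls, *exponential turnpike* was derived from the optimality system in [4, 5]. The weaker *measure-turnpike* follows from dissipativity [6]. Moving shapes were treated by Lance, Trélat and Zuazua [1]; see also [2, 3]. Their main theorem on the shapes themselves [1, Theorem 8] is the estimate
$$d_{\mathcal H}(\omega_T(t),\bar\omega)\le Me^{-\mu(T-t)},\qquad 0<t<T,\quad T\ge T_0,\tag{1}$$
for the Mayer cost. For the Lagrange cost they prove integral and measure-turnpike [1, Theorems 4 and 7].

Estimate (1) is stated in [1] for all data, and **in that generality it is false** (Section 4). The proof there treats the lowest spectral component of the terminal adjoint as independent of $T$, which it need not be. Theorem 3 below proves (1) under an explicit hypothesis, and Proposition 4 verifies that hypothesis for generic targets.

We keep two ideas from [1]: the adjoint is close to a multiple of an eigenfunction, and the optimal shape is trapped between two level sets of that eigenfunction. The new step is to subtract the infinite-horizon problem and take one scalar product, which makes all constants uniform in $T$. The proof needs neither Weyl's law, nor the summation of sup-norm bounds for eigenfunctions, nor the results on level sets that [1] imports from [7, 9]. It ends with Łojasiewicz's classical estimate of the length of a gradient line [8]; compare [9, Corollary 4].

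For the Lagrange cost, we add one term to the state-adjoint product used in [1]. The resulting differential inequality, of a type familiar from mean field games [10], replaces two separate arguments of [1]. It also proves the state and adjoint part of the exponential estimate conjectured there; see also [3, Section 4.7].

## 2. Shape turnpike for a parabolic equation

We use the following notation:

- $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and $\|\cdot\|_\infty$ is the sup norm;
- $|\omega|$, $\chi_\omega$ and $d_\omega$ are the measure, indicator and distance function of $\omega$;
- $d_{\mathcal H}(E,F)=\max(\sup_E d_F,\sup_F d_E)$, with $d_\emptyset=\operatorname{diam}\Omega$ and $\sup_\emptyset=0$;
- $C$ is a positive constant, independent of $t$ and $T$, that may change from line to line.

Let $\Omega\subset\mathbf R^d$ be a bounded Lipschitz domain, and let
$$Ay=-\sum_{i,j}\partial_j(a_{ij}\partial_iy)+\sum_i b_i\partial_iy+cy$$
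be uniformly elliptic, with Dirichlet conditions, $a_{ij},b_i\in C^1(\overline\Omega)$ and $c\in L^\infty(\Omega)$. The standing assumptions of [1] provide $\nu>0$ with
$$(Av,v)\ge\nu\|v\|^2\qquad(v\in H^1_0(\Omega)).\tag{2}$$
Thus $S(s)=e^{-sA}$ has norm at most $e^{-\nu s}$.

In the Mayer case we also assume the following, as [1] does:

- $A$ has an orthonormal eigenbasis $(\phi_j)$, with eigenvalues $0<\lambda_1<\lambda_2\le\cdots$ and $\phi_1>0$;
- $\partial\Omega$ is $C^2$ and $c=0$;
- $A$ is analytic-hypoelliptic, meaning that $u$ is analytic in $\Omega$ whenever $Au$ is.

Then $A=A^*$. Writing $A=\frac12(A+A^*)$, we may take $b=0$ and $a_{ij}=a_{ji}$.

### 2.1. Setting

Fix $L\in(0,1)$ and $y_0,y_d\in L^2(\Omega)$. A *shape* is a measurable set $\omega\subset\Omega$ with $|\omega|\le L|\Omega|$, identified with $\chi_\omega$. Shapes belong to the convex set
$$\overline{\mathcal U}_L=\Big\{a\in L^\infty(\Omega;[0,1]):\ \int_\Omega a\le L|\Omega|\Big\}.$$
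For a measurable control $t\mapsto a(t)\in\overline{\mathcal U}_L$, the state solves
$$y'+Ay=a,\qquad y(0)=y_0.$$

The *Mayer problem* is to minimize $\frac12\|y(T)-y_d\|^2$. The *Lagrange problem* is to minimize $\frac1{2T}\int_0^T\|y-y_d\|^2dt$. The *static problem* is to minimize $\frac12\|y-y_d\|^2$ subject to $Ay=a\in\overline{\mathcal U}_L$.

The costs are weak-star continuous, so minimizers exist by compactness. Shape-valued controls are weak-star dense, so an optimal shape, when there is one, also solves the convexified problem. We therefore work in $\overline{\mathcal U}_L$.

### 2.2. Preliminaries

**The bathtub principle** (see [11, Theorem 1.14] and [12, Lemma 2.3]). For $f\in L^2(\Omega)$, let $\mathcal M(f)$ be the set of maximizers of $(f,\cdot)$ on $\overline{\mathcal U}_L$. Adding two maximality inequalities gives
$$(f_1-f_2,a_1-a_2)\ge0\qquad\text{if }a_i\in\mathcal M(f_i).\tag{3}$$
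Put
$$\sigma(f)=\min\{\sigma\ge0:|\{f>\sigma\}|\le L|\Omega|\},\qquad \omega[f]=\{f>\sigma(f)\}.$$
The set $\omega[f]$ is unchanged when $f$ is multiplied by a positive number.

Suppose that $|\{f=\sigma(f)\}|=0$. Then $\sigma(f)=0$ or $|\omega[f]|=L|\Omega|$, so for $a\in\overline{\mathcal U}_L$,
$$(f,\chi_{\omega[f]}-a)=\int_\Omega|f-\sigma(f)|\,|\chi_{\omega[f]}-a|+\sigma(f)\Big(L|\Omega|-\int_\Omega a\Big).\tag{4}$$
Hence $\mathcal M(f)=\{\chi_{\omega[f]}\}$.

The definition also gives $|\sigma(f)-\sigma(F)|\le\|f-F\|_\infty$. So if $\|f-F\|_\infty\le\varepsilon/2$, then
$$\{F-\sigma(F)>\varepsilon\}\subset\omega[f]\subset\{F-\sigma(F)\ge-\varepsilon\}.\tag{5}$$

**Optimality conditions in the Lagrange case.** The first-order conditions for the dynamical and static problems are
$$p_T'-A^*p_T=y_T-y_d,\quad p_T(T)=0,\quad a_T(t)\in\mathcal M(p_T(t))\ \text{ for a.e. }t,$$
$$-A^*\bar p=\bar y-y_d,\quad A\bar y=\bar a\in\mathcal M(\bar p).$$

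**Optimality conditions in the Mayer case.** We count time from the end, setting $s=T-t$ and $u(s)=a(T-s)$. The residual $y_d-y(T)$ is
$$q=y_d-S(T)y_0-\int_0^TS(s)u(s)\,ds.\tag{6}$$
With $S(\infty)=0$, this also makes sense for $T=\infty$.

For each $T\in(0,\infty]$ the residuals form a weakly compact convex set. Let $q_T$ be its unique element of least norm. The first-order condition, localized in $s$, says that a control $u$ with residual $q$ is optimal if and only if
$$u(s)\in\mathcal M(S(s)q)\qquad\text{for a.e. }s\in(0,T).\tag{7}$$
We write $u_T$ for an optimal control.

**Two classical facts**, used only in the Mayer case.

**(F1)** For $s>0$ and $f\in L^2(\Omega)$, the function $S(s)f$ is analytic in $\Omega$, belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$. Moreover $|S(1)f|\le C\|f\|\,\phi_1$.

Indeed, $S(s)$ maps $L^2$ boundedly into every $D(A^k)$, hence into $C^1(\overline\Omega)$ by $W^{2,p}$ regularity [13, Theorem 9.15]. Hopf's lemma at $\partial\Omega$ [13, Lemma 3.4] gives $d_{\partial\Omega}\le C\phi_1$. Analyticity is used without proof in [1], and Appendix A supplies one.

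**(F2)** (Łojasiewicz [8]) If $g$ is real-analytic near $x_0$ and $g(x_0)=0$, there are $C>0$ and $\alpha\in(0,1]$ such that $|g|^{1-\alpha}\le C|\nabla g|$ near $x_0$.

This is trivial, with $\alpha=1$, when $\nabla g(x_0)\neq0$.

### 2.3. Main results

**Existence of optimal shapes in the Mayer case.**

**Proposition 1.** *Let $0<T\le\infty$ and $q_T\neq0$. Then the optimal control is unique, and $u_T(s)$ is the indicator of $\omega[S(s)q_T]$.*

For finite $T$ we write $\omega_T(t)=\omega[S(T-t)q_T]$.

**Integral and measure-turnpike in the Lagrange case.**

**Theorem 2.** *There is $M>0$ such that the following hold for all $T>0$.*

*(i) One has*
$$\int_0^T\big(\|y_T-\bar y\|^2+\|p_T-\bar p\|^2\big)\,dt\le M.$$
*For each $\varepsilon>0$, the set of times at which $\|y_T-\bar y\|+\|p_T-\bar p\|>\varepsilon$ has measure at most $2M/\varepsilon^2$.*

*(ii) The problem is strictly dissipative: with $w(y)=\frac12(\|y-y_d\|^2-\|\bar y-y_d\|^2)$, every trajectory satisfies*
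$$(y(\tau),\bar p)+\frac12\int_0^\tau\|y-\bar y\|^2dt\le(y_0,\bar p)+\int_0^\tau w(y)\,dt.$$
*The storage function $(\cdot,\bar p)$ is bounded on the reachable states.*

*(iii) For $0\le t\le T$,*
$$\|y_T(t)-\bar y\|+\|p_T(t)-\bar p\|\le M\big(e^{-\nu t/2}+e^{-\nu(T-t)/2}\big).$$

Parts (i) and (ii) are Theorems 4 and 7 of [1].

**Exponential turnpike in the Mayer case.** Let $\ell(q)=\min\{\lambda_j:(q,\phi_j)\ne0\}$, with $\ell(0)=\infty$. When $q_\infty\ne0$, put $\lambda=\ell(q_\infty)$ and let $\Phi$ be the component of $q_\infty$ in $\ker(A-\lambda)$. Our hypothesis has two parts:

- **(H1)** $q_\infty\neq0$, and $2\ell(q_T)>\lambda$ for all large $T$;
- **(H2)** $\lambda=\lambda_1$ or $|\{\Phi>0\}|>L|\Omega|$.

Both hold, for every $y_0$, as soon as $(q_\infty,\phi_1)\ne0$. Define
$$\bar\sigma=\sigma(\Phi),\qquad\bar\omega=\{x\in\Omega:\Phi(x)\ge\bar\sigma\},\qquad N=\bar\omega\setminus\overline{\{\Phi>\bar\sigma\}}.$$
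The set $N$ consists of the local maxima of $\Phi$ at height exactly $\bar\sigma$. It is empty if $\bar\sigma$ is a regular value. It always has measure zero by analyticity, so $\omega_T(t)\cup N$ and $\omega_T(t)$ represent the same shape.

**Theorem 3.** *Assume (H1) and (H2). There are $T_0,M,\mu>0$ such that, for $T\ge T_0$, the optimal shape exists, is unique, and satisfies*
$$d_{\mathcal H}\big(\omega_T(t)\cup N,\ \bar\omega\big)\le Me^{-\mu(T-t)}\qquad\text{for all }t\in(0,T).$$

**Proposition 4.** *The targets $y_d$ with $(q_\infty,\phi_1)\neq0$ form an open dense subset of $L^2(\Omega)$. This set contains every $y_d$ such that*
$$\lambda_1(y_d,\phi_1)\notin\Big[0,\int_{\omega[\phi_1]}\phi_1\Big].$$
*For targets in this set, $N$ is empty unless $L$ belongs to a finite set depending only on $A$ and $\Omega$.*

**Remark 5.** The argument in [1] relies on three unproved properties.

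1. It takes the lowest component of $q_T$ to be independent of $T$. Since $q_T\to q_\infty$ by (10) below, this implies (H1).
2. It takes the volume constraint to be saturated by $\bar\omega$. This implies (H2), except in the borderline case $|\{\Phi>0\}|=L|\Omega|$.
3. It needs $\bar\sigma$ to be a regular value. Hopf's lemma is invoked for this, but it requires an interior ball in $\{\Phi>\bar\sigma\}$, which a saddle point does not provide. Theorem 3 allows critical values, and only these call for (F2).

## 3. Proofs

### 3.1. Proof of Proposition 1

For $s>0$ the function $S(s)q_T$ is nonzero, analytic, and vanishes on $\partial\Omega$. It is therefore nonconstant, and all its level sets have measure zero. Apply (4) and (7). ∎

### 3.2. Proof of Theorem 2

By Duhamel's formula, every trajectory satisfies $\|y(t)\|\le\|y_0\|+|\Omega|^{1/2}/\nu$, and then $\|p_T(t)\|\le C$. Let $\tilde y=y_T-\bar y$, $\tilde p=p_T-\bar p$ and $\tilde a=a_T-\bar a$, so that
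$$\tilde y'=-A\tilde y+\tilde a,\qquad\tilde p'=A^*\tilde p+\tilde y.$$
Both $\tilde y$ and $\tilde p$ lie in $L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$. Hence
$$V=(\tilde p,\ \tilde y+\nu\tilde p)$$
is absolutely continuous, and $|V|\le C$. By (2) and (3),
$$V'=\|\tilde y\|^2+(\tilde p,\tilde a)+2\nu(A^*\tilde p,\tilde p)+2\nu(\tilde p,\tilde y)\ \ge\ \|\tilde y+\nu\tilde p\|^2+\nu^2\|\tilde p\|^2.\tag{8}$$

(i) By (8), $\|\tilde y\|^2+\|\tilde p\|^2\le CV'$. Integrate, then apply Chebyshev's inequality.

(ii) As in [1], integrate
$$\frac d{dt}(y,\bar p)=(a-\bar a,\bar p)+(y-\bar y,\bar y-y_d)\le w(y)-\tfrac12\|y-\bar y\|^2.$$

(iii) By (8), $V'\ge2\nu|V|$. So both $e^{2\nu t}V$ and $e^{-2\nu t}V$ are nondecreasing, and
$$-Ce^{-2\nu t}\le V(t)\le Ce^{-2\nu(T-t)}.$$
Let $1\le t\le T-1$ and $h=\frac12(e^{-\nu t}+e^{-\nu(T-t)})\le1$. Then
$$\int_{t-1}^{t+1}\big(\|\tilde y\|^2+\|\tilde p\|^2\big)\le C\big(V(t+1)-V(t-1)\big)\le Ch^2.$$
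The equations give $(\|\tilde y\|^2)'\le C$ and $(\|\tilde p\|^2)'\ge-C$. Comparing with the averages over $(t-h,t)$ and $(t,t+h)$ respectively, we get $\|\tilde y(t)\|^2+\|\tilde p(t)\|^2\le Ch$. For the remaining values of $t$, boundedness suffices. ∎

### 3.3. Proof of Theorem 3

**Step 1: the adjoint.** Let $r=q_T-q_\infty$ and $z_T=\int_0^\infty S(s)u_\infty(T+s)\,ds$, so that $\|z_T\|\le|\Omega|^{1/2}/\lambda_1$. By (6),
$$r=S(T)(z_T-y_0)-\int_0^TS(s)\big(u_T(s)-u_\infty(s)\big)\,ds.\tag{9}$$
Take the scalar product with $r$. By (3) and (7) we have $(S(s)r,u_T(s)-u_\infty(s))\ge0$ for a.e. $s$, so
$$\|r\|^2\le(S(T)r,\ z_T-y_0)\le C\|S(T)r\|.\tag{10}$$
So far (H1) and (H2) have not been used.

Let $\kappa$ be the least eigenvalue greater than $\lambda/2$. By (H1), $\ell(r)\ge\kappa$ for large $T$, so (10) gives $\|r\|\le Ce^{-\kappa T}$. Hence, for $T\ge T_0$, we have $q_T\ne0$, Proposition 1 applies, and $\|S(s)r\|\le Ce^{-2\kappa s}$ for $s\le T$.

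Put $f_s=e^{\lambda s}S(s)q_T$, so that $\omega_T(T-s)=\omega[f_s]$. Let $\lambda^+$ be the least eigenvalue greater than $\lambda$, and let $\delta=\min(2\kappa,\lambda^+)-\lambda>0$. For $0\le s\le T$,
$$\|f_s-\Phi\|\le e^{\lambda s}\|S(s)r\|+e^{\lambda s}\|S(s)(q_\infty-\Phi)\|\le Ce^{-\delta s}.$$
Since $f_s-\Phi=e^\lambda S(1)(f_{s-1}-\Phi)$, fact (F1) gives
$$|f_s-\Phi|\le Ce^{-\delta s}\phi_1\qquad(1\le s\le T).\tag{11}$$

**Step 2: the shapes.** Since $d_{\mathcal H}\le\operatorname{diam}\Omega$, it suffices to treat $s=T-t\ge s_0$, with $s_0$ large and independent of $T$.

If $\Phi$ is a negative multiple of $\phi_1$, then $f_s<0$ by (11). The sets $\omega[f_s]$, $\bar\omega$ and $N$ are all empty, and we are done.

Otherwise (H2) gives $\bar\sigma>0$. Put $g=\Phi-\bar\sigma$. The set $\{|g|\le\bar\sigma/2\}$ is compact in $\Omega$. By (F2) and a finite cover of $\{g=0\}$, there are $\alpha\in(0,1]$ and $\varepsilon_0\in(0,\bar\sigma/2)$ with
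$$|g|^{1-\alpha}\le C|\nabla g|\qquad\text{on }\{|g|\le\varepsilon_0\}.$$

By (5) and (11), with $\varepsilon=Ce^{-\delta s}<\varepsilon_0/2$, both $\omega[f_s]\cup N$ and $\bar\omega$ lie between
$$E_-=\{g>\varepsilon\}\cup N\qquad\text{and}\qquad E_+=\{g\ge-\varepsilon\}.$$
Their Hausdorff distance is thus at most $\sup_{E_+}d_{E_-}$.

Follow the flow $\dot x=\nabla g/|\nabla g|^2$ in $\{0<|g|<\varepsilon_0\}$. It raises $g$ at unit rate, stays in a compact subset of $\Omega$, and has speed at most $C|g|^{\alpha-1}$. Put $\eta=C\int_0^{2\varepsilon}\tau^{\alpha-1}d\tau$.

- A point with $0<g\le\varepsilon$ reaches $\{g=2\varepsilon\}$ along a path of length at most $\eta$. So $d_{E_-}\le\eta$ on $\{g>0\}$, hence on its closure, and hence on $\bar\omega$ because $N\subset E_-$.
- A point with $-\varepsilon\le g<0$ converges to a point of $\{g=0\}\subset\bar\omega$ along a path of length at most $\eta$.

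Therefore $d_{E_-}\le2\eta\le Ce^{-\alpha\delta s}$ on $E_+$. This proves the theorem with $\mu=\alpha\delta$. ∎

### 3.4. Proof of Proposition 4

Let $K$ be the closed convex set of all integrals $\int_0^\infty S(s)u(s)\,ds$. Then $q_\infty$ is $y_d$ minus its projection onto $K$. It depends continuously on $y_d$, which gives openness. For $k\in K$ we have $0\le\lambda_1(k,\phi_1)\le\int_{\omega[\phi_1]}\phi_1$, which gives the explicit criterion.

Elements of $K$ are nonnegative functions, so the targets with $q_\infty\ne0$ are dense. Take such a target with $(q_\infty,\phi_1)=0$. For $\tau\ne0$, let $q'$ be the infinite-horizon optimal residual for the target $y_d+\tau\phi_1$. As in (10),
$$\|q'-q_\infty\|^2\le\tau(q'-q_\infty,\phi_1)=\tau(q',\phi_1).$$
If $(q',\phi_1)=0$, then $q'=q_\infty$. By Proposition 1 the two optimal controls coincide, and by (6) so do the two targets, which is absurd. Letting $\tau\to0$ proves density.

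Finally, $N\ne\emptyset$ requires $\sigma(\phi_1)$ to be a critical value of $\phi_1$. The critical set of $\phi_1$ is compact in $\Omega$, by Hopf's lemma at $\partial\Omega$. By (F2), $\phi_1$ is locally constant on this set. So there are finitely many critical values, and each determines $L$ through $L|\Omega|=|\{\phi_1>\sigma(\phi_1)\}|$. ∎

## 4. A counterexample: optimal shapes for the 1D heat equation

Take $\Omega=(0,\pi)$, $A=-\partial_x^2$ and $L=1/6$, so that $\lambda_j=j^2$ and $\phi_j=\sqrt{2/\pi}\,\sin jx$. Set
$$I=\omega[\phi_2]=(\pi/6,\pi/3),\qquad z=A^{-1}\chi_I,\qquad y_d=z+\phi_2,\qquad y_0=z-\phi_1.$$
All the hypotheses of [1, Theorem 8] hold.

**Proposition 6.** *For these data the optimal shape exists and is unique for every $T$. Estimate (1) fails for all $T_0,M,\mu>0$, even if $\bar\omega$ is allowed to depend on $T$.*

*Proof.* For $T=\infty$, the constant control $\chi_I$ has residual $\phi_2$ and satisfies (7). Hence $q_\infty=\phi_2$ and $z_T=z$.

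Let $r=q_T-\phi_2$ and $\rho=(r,\phi_1)$. By (10), $\|r\|^2\le\rho e^{-T}$. It follows that
$$0\le\rho\le\|r\|\le e^{-T},\qquad\|r\|\le\rho e^{2T}+e^{-3T}.\tag{12}$$
In particular $q_T\neq0$, and Proposition 1 applies. Write
$$f_s=e^{4s}S(s)q_T=\phi_2+\rho e^{3s}\phi_1+h_s.$$
By the Cauchy–Schwarz inequality,
$$\|h_s\|_\infty\le\|r\|\Big(\sum_{j\ge2}e^{-2(j^2-4)s}\Big)^{1/2}\le C(1+s^{-1/4})\|r\|.$$

The function $\phi_2-\sigma(\phi_2)$ has two zeros in $[0,\pi]$, both simple. So (5) gives $\|u_T(s)-\chi_I\|_{L^1}\le C\|f_s-\phi_2\|_\infty$. Taking the scalar product of (9) with $\phi_1$ and using (12), we obtain
$$e^{-T}\le\rho+C\int_0^Te^{-s}\big(\rho e^{3s}+(1+s^{-1/4})\|r\|\big)\,ds\le C\big(\rho e^{2T}+e^{-3T}\big).$$
Hence $k_T=\rho e^{3(T-1)}$ is bounded below by a positive constant for large $T$.

By (12), $\|f_{T/4}-\phi_2\|_\infty\to0$, so (5) gives $d_{\mathcal H}(\omega_T(3T/4),I)\to0$. If (1) held, the triangle inequality would then give $d_{\mathcal H}(\omega_T(1),I)\to0$. We could choose $x_T\in\omega_T(1)$ and $x_T'\in\Omega\setminus\omega_T(1)$ with $x_T\to\pi/6$ and $x_T'\to\pi/3$. Since $\phi_2(\pi/6)=\phi_2(\pi/3)$,
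$$0<f_{T-1}(x_T)-f_{T-1}(x_T')=k_T\big(\phi_1(\pi/6)-\phi_1(\pi/3)+o(1)\big)+o(1).$$
The right side is negative for large $T$, a contradiction. ∎

In this example $q_\infty\ne0$, (H2) holds and $N=\emptyset$. Only the inequality in (H1) fails, since $\ell(q_T)=1$ and $\lambda=4$.

## 5. Further comments

The condition $q_\infty\ne0$ cannot simply be dropped either. Let a shape alternate with period $1$ between two disjoint balls, and let $y_0=y_d$ be the initial value of the corresponding periodic state. This control has zero Mayer cost for every integer $T$, and it violates (1).

We do not claim that (H1) and (H2) are necessary. In particular, Theorem 3 does not cover a sign-changing $\Phi$ with $|\{\Phi>0\}|\le L|\Omega|$. By Proposition 4, all targets left out lie in a closed nowhere dense set.

The sufficient conditions of [1, Theorem 1] for the existence of optimal shapes in the Lagrange case are neither used nor reproved here. Theorem 2 holds whether or not relaxation occurs. The exponential estimate conjectured in [1] for that case also includes the control, which Theorem 2(iii) does not treat.

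## Appendix A. Analyticity

We justify the analyticity in (F1). If the $a_{ij}$ are analytic, as for the Laplacian, the classical device of adding a variable applies. The function
$$U(x,\tau)=\sum_je^{-\lambda_js}(f,\phi_j)\cosh(\sqrt{\lambda_j}\,\tau)\,\phi_j(x)$$
solves the elliptic equation $(A-\partial_\tau^2)U=0$. Solutions of elliptic equations with analytic coefficients are analytic [14], and $U(\cdot,0)=S(s)f$.

It remains to see that analytic-hypoellipticity forces the $a_{ij}$ to be analytic. Write $Ah=-\sum a_{ij}\partial_{ij}h+\beta\cdot\nabla h$, and let $\mathcal V=\{A^{-1}v:v\text{ a polynomial}\}$. The elements of $\mathcal V$ are analytic. Fix $x_0\in\Omega$.

By $W^{2,p}$ regularity, every $\psi\in C_c^\infty(\Omega)$ is a $C^1$ limit of elements of $\mathcal V$. So some $h_1,\dots,h_d\in\mathcal V$ have independent gradients at $x_0$. Solving $\beta\cdot\nabla h_k=Ah_k+\sum a_{ij}\partial_{ij}h_k$ shows that $\beta$ is $C^1$ near $x_0$, and hence throughout $\Omega$.

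Now $A\psi\in C^1_c(\Omega)$ is a $C^1(\overline\Omega)$ limit of polynomials $v_n$. The interior Schauder estimate [13, Corollary 6.3] gives $A^{-1}v_n\to\psi$ in $C^2$ near $x_0$. We can therefore choose $h_k\in\mathcal V$ whose pairs $(D^2h_k(x_0),\nabla h_k(x_0))$ form a basis of $\mathrm{Sym}_d\times\mathbf R^d$. The identities
$$-\sum_{i,j}a_{ij}\partial_{ij}h_k+\beta\cdot\nabla h_k=Ah_k$$
form a linear system for $(a_{ij},\beta)$ that has analytic data and is invertible near $x_0$. Its solution is analytic. ∎
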